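\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{thm}{Informal Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\mathrm{e}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\restate}[2]{\medskip\noindent{\bf #1 (restated).} {\sl #2}\medskip}

\title{Higher-order characters and a short proof of the Hatami--Lovett theorem on systems of linear forms}
\author{Claude}
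\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_1,\ldots,L_m$ be linear forms over $\F_p$ whose Cauchy--Schwarz complexity is at most $p$, and let $f_1,\ldots,f_m$ be bounded functions on $\F_p^n$. Hatami and Lovett proved that the average of $\prod_j f_j(L_j(\X))$ is controlled by $\|f_1\|_{U^{d+1}}$ whenever the tensor power $L_1^{d+1}$ lies outside the span of $L_2^{d+1},\ldots,L_m^{d+1}$. Their argument rests on the inverse theorem for the Gowers norms and on the regularity and equidistribution theory of polynomials.

We give a short, self-contained proof that uses none of these. Its tools are the Cauchy--Schwarz inequality, Parseval's identity and dependent random choice. The proof also gives a polynomial bound, and so establishes for these systems an inequality conjectured by Manners.
\end{abstract}

\noindent{\sc Keywords:} true complexity, Gowers norms, higher-order characters, dependent random choice.

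\tableofcontents

\section{Introduction}\label{sec:intro}

Counting linear patterns in subsets of $\F_p^n$ leads to averages of the form
\begin{equation}\label{eq:Lambda}
\Lambda(f_1,\ldots,f_m):=\E_{\X\in(\F_p^n)^k}\Big[\prod_{j=1}^m f_j(L_j(\X))\Big],
\end{equation}
where $L_1,\ldots,L_m$ are linear forms in $k$ variables and $|f_j|\le1$. Gowers and Wolf~\cite{GW1} asked for the weakest Gowers norm that controls such an average. For $p$ not too small, they showed~\cite{GW2} that the answer is governed by the linear dependencies among the tensor powers of the forms. Hatami and Lovett~\cite{HL} then proved a sharper theorem, whose hypotheses single out one form and one function. We reprove their theorem, in a quantitative form.

\begin{thm}[Theorem~\ref{thm:main}]
Suppose that $p$ is not too small and that $L_1^{d+1}\notin\mathrm{span}(L_2^{d+1},\ldots,L_m^{d+1})$. Then $|\Lambda(f_1,\ldots,f_m)|\le\|f_1\|_{U^{d+1}}^{c}$ for some $c>0$ that does not depend on $n$.
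\end{thm}

The proof in~\cite{HL} starts from the inverse theorem of Bergelson, Tao and Ziegler~\cite{BTZ,TZ}. It regularizes the resulting polynomials, applies the theorem that biased polynomials have low rank~\cite{GTpoly,KL}, and develops an equidistribution theory along linear forms. Hatami, Hatami and Lovett~\cite{HHL} extended that theory to low characteristic. Manners~\cite{Manners} avoided the inverse theorem through a long argument, in which Cauchy--Schwarz steps simulate arithmetic circuits. He obtained a polynomial bound when \emph{all} of $L_1^{d+1},\ldots,L_m^{d+1}$ are linearly independent, and slightly beyond that case. His method does not give the full theorem of~\cite{HL}, and he left a polynomial bound in that generality as a conjecture.

Our starting point is that the theorem needs only one property of a polynomial phase of degree $t$: modulo terms of lower order, it behaves like a $t$-linear form. We take this property as a definition, and call the functions that have it \emph{$t$-characters}. For this larger class, an inverse theorem can be proved directly.

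\begin{thm}[Theorem~\ref{thm:inverse}]
A bounded function with large $U^{t+1}$ norm correlates with a $t$-character, with polynomial bounds.
\end{thm}

Given a large average~\eqref{eq:Lambda}, we use this to replace $f_2,\ldots,f_m$ by one character each. There are no expansions, so no orthogonality is needed. We then lower the order of these characters, one step at a time, until it is $d+1$.

Several ideas come from earlier work. Defining higher-order characters by their behaviour modulo lower order is due to Szegedy~\cite{Szegedy}, who worked on ultraproducts. Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS} study finitary versions, using nilspace theory for their inverse theorems, and the nilcharacters of~\cite{GTZ} are in the same spirit. Lowering the degree with the help of dual functions goes back to Peluse~\cite{Peluse} and Peluse and Prendiville~\cite{PP}. Manners~\cite{Manners} combined it with top-degree multilinear algebra in the present problem. Choosing a frequency for each derivative, and then applying dependent random choice, follows Gowers~\cite{Gowers}. Convex hulls of cylinder products are used much as in Conlon, Fox and Zhao~\cite{CFZ}. Finally, our dilations play the part of the homogeneous polynomials of~\cite{HL,HHL}.

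\paragraph{Paper organization}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:complexity} states the main theorem. Characters and their inverse theorem are the subject of Section~\ref{sec:characters}. The main theorem is proved in Section~\ref{sec:proof}, and Section~\ref{sec:summary} contains closing remarks.

\section{Definitions and notations}\label{sec:prelim}

Let $p$ be a prime, $G=\F_p^n$, $[t]=\{1,\ldots,t\}$ and $\D=\{z\in\mathbb{C}:|z|\le1\}$. Averages are uniform, $\ip{f,g}=\E[f\overline g]$, and $\|f\|_2^2=\ip{f,f}$. Put $\ep(a)=e^{2\pi i a/p}$. A \emph{linear phase} is a function $x\mapsto\ep(\xi\cdot x)$ with $\xi\in G$. A linear form $L=(a_1,\ldots,a_k)\in\F_p^k$ acts on $G^k$, and on $\F_p^k$, by $L(\x)=\sum_i a_ix_i$. Its $t$-th tensor power is written $L^t$.

\paragraph{Gowers norms.}
Let $\mathcal{C}$ denote complex conjugation. For $f:G\to\D$ and $u\in G^t$, put
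$$
\Delta_uf(x)=\prod_{S\subseteq[t]}\mathcal{C}^{|S|}f\Big(x-\sum_{i\in S}u_i\Big),
\qquad \|f\|_{U^t}^{2^t}=\E_{x,u}[\Delta_uf(x)].
$$
For $t\ge2$, this norm is unchanged when $f$ is multiplied by a linear phase. The definition and Parseval's identity give
\begin{equation}\label{eq:U2}
\|f\|_{U^{t+1}}^{2^{t+1}}=\E_{u\in G^{t-1}}\|\Delta_uf\|_{U^2}^4,
\qquad
\|f\|_{U^2}^4=\sum_\xi|\widehat f(\xi)|^4\le\max_\xi|\widehat f(\xi)|^2.
\end{equation}

For $\y=(y_1,\ldots,y_t)\in G^t$ we write $\sigma(\y)=y_1+\cdots+y_t$.

\begin{definition}[Lower-order functions]
Let $\Cyl_t$ be the convex hull of the products $q_1\cdots q_t$, where $q_i:G^t\to\D$ does not depend on $y_i$. Let $\Low_t$ be the set of $g:G\to\D$ for which $g(\sigma(\y))\in\Cyl_t$.
\end{definition}

One should think of $\Low_t$ as the functions of degree less than $t$. The following properties are immediate and will be used constantly. The set $\Cyl_t$ contains every $\D$-valued function that ignores some variable. It is closed under averages, products, conjugation, permutations of the variables, and substitutions $y_i\mapsto ay_i+h$ with $a\in\F_p$ and $h\in G$.

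For all $f:G\to\D$, $h\in G$ and $q\in\Cyl_t$ we have the standard inequality
\begin{equation}\label{eq:GCS}
\big|\E_{\y}[f(h+\sigma(\y))\,q(\y)]\big|\le\|f\|_{U^t}.
\end{equation}
Indeed, by convexity we may take $q=q_1\cdots q_t$. Apply Cauchy--Schwarz $t$ times, the $i$-th time discarding the copies of $q_i$ and duplicating $y_i$. The average that remains is $\|f\|_{U^t}^{2^t}$. In particular,
\begin{equation}\label{eq:low}
|\E[fg]|\le\|f\|_{U^t}\qquad\text{for every }g\in\Low_t.
\end{equation}

\paragraph{Large quantities.}
Fix $0<\eps\le1/2$. A number is \emph{large} if its modulus is at least $\eps^{C}$ for a constant $C$. The constant in a conclusion may depend on $p$, the linear forms, the orders $d$ and $t$, and the constants in the hypotheses. It never depends on $n$, $\eps$ or the functions. Thus a product of boundedly many large numbers and positive constants is large.

\section{Complexity of a system of linear forms}\label{sec:complexity}

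Fix a system $\LL=\{L_1,\ldots,L_m\}$ of linear forms in $k$ variables, and define $\Lambda$ by~\eqref{eq:Lambda}. The next definition and lemma are due to Green and Tao~\cite{GTlinear}.

\begin{definition}[Cauchy--Schwarz complexity]
The system has \emph{Cauchy--Schwarz complexity at most $s$ at $j$} if the forms other than $L_j$ can be split into $s+1$ classes, possibly empty, none of which has $L_j$ in its span. It has \emph{Cauchy--Schwarz complexity at most $s$} if this holds at every $j$.
\end{definition}

\begin{lemma}\label{lem:CS}
If $\LL$ has Cauchy--Schwarz complexity at most $s$ at $j$, then $|\Lambda(f_1,\ldots,f_m)|\le\|f_j\|_{U^{s+1}}$ for all $f_1,\ldots,f_m:G\to\D$.
\end{lemma}

\begin{proof}
Choose $w_i\in\F_p^k$ such that $L_j(w_i)=1$ and the forms of the $i$-th class vanish at $w_i$. Replace $\X$ by $\X+\sum_{i=1}^{s+1}w_i\otimes y_i$ in~\eqref{eq:Lambda}. For each fixed $\X$, the average over $\y$ is bounded by~\eqref{eq:GCS}.
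\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $\LL$ has Cauchy--Schwarz complexity at most $p$, that $d\ge0$, and that $L_1^{d+1}\notin\mathrm{span}(L_2^{d+1},\ldots,L_m^{d+1})$. There is $c=c(p,\LL,d)>0$ such that for all $n$ and all $f_1,\ldots,f_m:\F_p^n\to\D$,
$$
|\Lambda(f_1,\ldots,f_m)|\le\|f_1\|_{U^{d+1}}^{c}.
$$
\end{theorem}

In particular $\|f_1\|_{U^{d+1}}\le\delta:=\eps^{1/c}$ implies $|\Lambda(f_1,\ldots,f_m)|\le\eps$, which is the main theorem of~\cite{HL}.

\section{Higher-order characters}\label{sec:characters}

Let $t\ge2$. For a linear form $M\in\F_p^t$, let $\pi(M)\in\F_p$ be the product of its coefficients. A list $M_1,\ldots,M_N$ of such forms, with repetitions allowed, is \emph{balanced} if $\sum_r\pi(M_r)=0$.

\begin{definition}[Characters]\label{def:char}
A function $\chi:G\to\D$ is a \emph{$t$-character} if, for every balanced list $M_1,\ldots,M_N\in\F_p^t$ and all $h_1,\ldots,h_N\in G$,
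$$
\prod_{r=1}^N\chi(h_r+M_r(\y))\in\Cyl_t.
$$
\end{definition}

\begin{example}
Let $P$ be a polynomial of degree $t$. The monomials of $P(h+M(\y))$ that involve all of $y_1,\ldots,y_t$ add up to $\pi(M)$ times a $t$-linear form that depends only on $P$. They cancel over a balanced list, so $\ep(P)$ is a $t$-character. A general $t$-character need not have modulus one.
\end{example}

\subsection{A weak inverse theorem}

\begin{theorem}[Weak inverse theorem]\label{thm:inverse}
Let $t\ge2$ and $f:G\to\D$. If $\|f\|_{U^{t+1}}$ is large, then $\E[f\chi]$ is large for some $t$-character $\chi$.
\end{theorem}

We need the dependent random choice lemma from the proof of the Balog--Szemer\'edi--Gowers theorem (see~\cite{Gowers,FS}). Below, $\mu$ denotes density.

\begin{lemma}\label{lem:DRC}
Let $\sim$ be a symmetric relation on a finite set $\Omega$ that holds for at least a fraction $\eta>0$ of the ordered pairs. Let $W(u,v)$ be the probability that $u\sim v_1\sim v_2\sim v_3\sim v$ for random $v_1,v_2,v_3\in\Omega$. There is $A\subseteq\Omega$ with $\mu(A)\ge\eta/4$ such that $W(u,v)\ge\eta^5/1600$ for all $u,v\in A$.
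\end{lemma}

\begin{proof}
Call a pair \emph{bad} if its common neighbourhood has density less than $\eta^2/20$. Let $U$ be the neighbourhood of a random point, and let $\nu$ be the density in $\Omega^2$ of the bad pairs lying in $U^2$. Then $\E[\mu(U)^2]\ge\eta^2$ and $\E[\nu]\le\eta^2/20$. Fix $U$ with $\mu(U)^2-10\nu\ge\eta^2/2$. Then $\mu(U)\ge\eta/2$, and at most a tenth of the pairs in $U^2$ are bad.

Let $A$ consist of the points of $U$ that form a bad pair with at most a quarter of $U$. By Markov's inequality, $A$ contains at least half of $U$. For $u,v\in A$, at least half of the points $v_2\in U$ form a bad pair with neither, so $W(u,v)\ge(\eta/4)(\eta^2/20)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $\Omega=G^{t-1}$, and write $\y\in G^t$ as $(y,x)$ with $y\in\Omega$ and $x\in G$. We construct a function $\chi$ such that $\chi(\sigma(\y))$ is a linear phase in $x$ up to lower-order terms. By symmetry, the same then holds in every variable.

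\medskip\noindent\emph{Step 1: Construction of $\chi$.}
For $u\in\Omega$, let $\alpha(u)$ be the largest modulus of a Fourier coefficient of $\Delta_uf$. By~\eqref{eq:U2}, $\E[\alpha]$ is large. Separating the factor $S=\emptyset$ of $\Delta_uf$, we can write $\alpha(u)=\E[fg_u]$, where
$$
g_u(z)=\theta_u\,\ep(\phi(u)\cdot z)\prod_{\emptyset\ne S\subseteq[t-1]}\mathcal{C}^{|S|}f\Big(z-\sum_{i\in S}u_i\Big)
$$
for some $\phi(u)\in G$ and $|\theta_u|=1$. Let $B=\{u:\alpha(u)\ge\E[\alpha]/2\}$. Then $\beta:=\E[1_B\alpha]\ge\E[\alpha]/2$, and by Cauchy--Schwarz
$$
\beta^2\le\big\|\E_u[1_B(u)g_u]\big\|_2^2\le\E_{u,v}\big[1_B(u)1_B(v)\,|\ip{g_u,g_v}|\big].
$$
Put $\eta=\beta^2/2$, and write $u\sim v$ if $u,v\in B$ and $|\ip{g_u,g_v}|\ge\eta$. At least a fraction $\eta$ of all pairs are related. Take $A$ from Lemma~\ref{lem:DRC}, and define
$$
\chi=\E_u[1_A(u)g_u].
$$
Every point of $A$ has a neighbour, so $A\subseteq B$. Hence $\E[f\chi]=\E[1_A\alpha]$ is large, and therefore so is $\|\chi\|_2$. We show that $\lambda\chi$ is a $t$-character for some large $\lambda\in(0,1]$.

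\medskip\noindent\emph{Step 2: Linearity in the last variable.}
For fixed $h\in G$ and $v\in\Omega$,
$$
q_{h,v}(\y):=g_{y+v}(h+\sigma(\y))\,\ep(-\phi(y+v)\cdot x)\in\Cyl_t.
$$
Indeed, the factor indexed by $S$ ignores $y_i$ for each $i\in S$, and what is left ignores $x$. For $v,w\in\Omega$ put $\rho_{v,w}(\y)=\ep\big((\phi(y+v)-\phi(y+w))\cdot x\big)$. Then
$$
\ip{g_{y+w},g_{y+v}}\,\rho_{v,w}(\y)=\E_h\big[q_{h,w}(\y)\overline{q_{h,v}(\y)}\big]\in\Cyl_t.
$$
We may multiply by any $\D$-valued function of $y$, so $\eta\,1_{y+v\sim y+w}\,\rho_{v,w}(\y)\in\Cyl_t$. Multiply these functions for the four pairs $(v,v_1)$, $(v_1,v_2)$, $(v_2,v_3)$, $(v_3,0)$, and average over $v_1,v_2,v_3$. The phases telescope, and we get $\eta^4\,W(y+v,y)\,\rho_{v,0}(\y)\in\Cyl_t$. Multiplying again by a $\D$-valued function of $y$ gives
$$
\kappa\,1_A(y)1_A(y+v)\,\rho_{v,0}(\y)\in\Cyl_t,\qquad\text{where }\kappa=\eta^9/1600.
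$$
Finally, multiply by $q_{h,v}$ and average over $v$. For every $h\in G$, this yields
\begin{equation}\label{eq:linear}
\kappa\,1_A(y)\,\chi(h+y_1+\cdots+y_{t-1}+x)\,\ep(-\phi(y)\cdot x)\in\Cyl_t.
\end{equation}

\medskip\noindent\emph{Step 3: Additivity in every variable.}
Call $M,M',M''\in\F_p^t$ an \emph{additive triple} if they agree outside one position, and their coefficients in that position are $a$, $a'$ and $a+a'$. We claim that then, for all $h,h',h''\in G$,
\begin{equation}\label{eq:triple}
\kappa^3\mu(A)\,\chi(h+M(\y))\,\chi(h'+M'(\y))\,\overline{\chi(h''+M''(\y))}\in\Cyl_t.
\end{equation}
Since $\Cyl_t$ is closed under permuting and scaling the variables, it suffices to treat the case where the position is the last one and the other coefficients are $1$. Take~\eqref{eq:linear} with $(h,x)$ replaced by $(h,ax)$, $(h',a'x)$ and $(h'',(a+a')x)$, conjugate the third function, and multiply the three. The phases cancel, leaving~\eqref{eq:triple} with $1_A(y)$ in place of $\mu(A)$. A translation of $y$ can be absorbed into the arbitrary shifts $h,h',h''$, so the same holds with $1_A(y+v)$ for any $v\in\Omega$. Averaging over $v$ proves~\eqref{eq:triple}.

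\medskip\noindent\emph{Step 4: Balanced lists.}
Consider the free Abelian group on the symbols $[M]$, $M\in\F_p^t$, and the relations $[M]+[M']-[M'']$ given by additive triples. Modulo these relations $[M]$ is additive in each coefficient, so $p[(1,\ldots,1)]\equiv0$ and $[M]\equiv\pi(M)[(1,\ldots,1)]$. Hence, for a balanced list, $\sum_r[M_r]$ is a signed sum of relations.

Multiply the corresponding functions~\eqref{eq:triple}, conjugating those with a minus sign. Each factor in this product has its own free shift. Apart from one factor $\chi(h_r+M_r(\y))$ for each $r$, the factors pair off as $\chi(h+M(\y))\overline{\chi(h'+M(\y))}$. Setting $h'=h$ and averaging over $h$ turns each pair into the large constant $\|\chi\|_2^2$. Therefore, for all $h_1,\ldots,h_N$,
$$
\lambda\prod_{r=1}^N\chi(h_r+M_r(\y))\in\Cyl_t,
$$
where a single large $\lambda\in(0,1]$ serves for the finitely many balanced lists with $N\le p$. Every balanced list splits into balanced lists of length at most $p$, because two of any $p+1$ consecutive partial sums of the $\pi(M_r)$ agree. So $\lambda\chi$ is a $t$-character.
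\end{proof}

\subsection{Products of dilates}

A \emph{dilation product} of $f$ is a function $x\mapsto\prod_{r=1}^Nf(b_rx+h_r)$ with $b_r\in\F_p$ and $h_r\in G$. The \emph{$t$-weight} of this product is $\sum_rb_r^t\in\F_p$. Weights add when dilation products are multiplied, and they multiply when the construction is iterated. Taking $M_r=(b_r,\ldots,b_r)$ in Definition~\ref{def:char} shows that
\begin{equation}\label{eq:weightzero}
\text{a dilation product of a $t$-character lies in $\Low_t$ if its $t$-weight is $0$.}
\end{equation}
The next lemma is the only reason for the restriction on $p$ in the main theorem.

\begin{lemma}\label{lem:dilate}
Let $2\le t\le p$ and $f:G\to\D$. If $\|f\|_{U^t}$ is large, then some dilation product of $f$ of $t$-weight $1$ has a large Fourier coefficient.
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_N$ list each $b\in\F_p\setminus\{0\}$ with the multiplicity in $[p-1]$ that is congruent to $-b^{-t}$. Then $\sum_rb_r^\ell=-\sum_{b\ne0}b^{\ell-t}$. This is $1$ for $\ell=t$. It is $0$ for $2\le\ell<t$, since then $0<t-\ell<p-1$.

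For $\ell=t,t-1,\ldots,2$ we find a dilation product of $f$ with $t$-weight $1$ and large $U^\ell$ norm. By~\eqref{eq:U2}, the case $\ell=2$ proves the lemma. For $\ell=t$ take $f$ itself. Suppose that $g$ works for $\ell+1$. By Theorem~\ref{thm:inverse}, $\E[g\chi]$ is large for some $\ell$-character $\chi$. Put
$$
g'(x)=\prod_{r=1}^Ng(b_rx+h_r),\qquad\chi'(x)=\prod_{r=1}^N\chi(b_rx+h_r).
$$
The mean of $\E[g'\chi']$ over $h_1,\ldots,h_N$ is $\E[g\chi]^N$, so $\E[g'\chi']$ is large for some choice of shifts. By~\eqref{eq:weightzero} we have $\chi'\in\Low_\ell$, so $\|g'\|_{U^\ell}$ is large by~\eqref{eq:low}. As a dilation product of $f$, the function $g'$ has $t$-weight $1\cdot1=1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\restate{Theorem~\ref{thm:main}}{Suppose that $\LL$ has Cauchy--Schwarz complexity at most $p$, that $d\ge0$, and that $L_1^{d+1}\notin\mathrm{span}(L_2^{d+1},\ldots,L_m^{d+1})$. There is $c=c(p,\LL,d)>0$ such that $|\Lambda(f_1,\ldots,f_m)|\le\|f_1\|_{U^{d+1}}^{c}$ for all $n$ and all $f_1,\ldots,f_m:\F_p^n\to\D$.}

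If $d=0$ or $d\ge p$, then $\LL$ has Cauchy--Schwarz complexity at most $d$ at $1$, and Lemma~\ref{lem:CS} applies. So assume $1\le d<p$. We may also assume that $\eps:=|\Lambda(f_1,\ldots,f_m)|/2$ is positive. The main task is to show that $\|f_1\|_{U^{d+1}}$ is large.

All the forms are nonzero, so we can define the \emph{$j$-th dual function} of a tuple $(f_1,\ldots,f_m)$ by
$$
F_j(z)=\E_{\X:\,L_j(\X)=z}\Big[\prod_{i\ne j}f_i(L_i(\X))\Big].
$$
It takes values in $\D$, and replacing $f_j$ by any $g$ changes the value of $\Lambda$ to $\E[gF_j]$. Thus Theorem~\ref{thm:inverse} gives the following rule for $t\ge2$:
\begin{equation}\label{eq:replace}
\text{if $\|F_j\|_{U^{t+1}}$ is large, then $\Lambda$ is large with some $t$-character in place of $f_j$.}
\end{equation}
We prove the following statement for $t=p,p-1,\ldots,d+1$.
\begin{quote}
$H(t)$: there are a linear phase $\gamma$ and $t$-characters $\chi_2,\ldots,\chi_m$ such that $\Lambda(\gamma f_1,\chi_2,\ldots,\chi_m)$ is large.
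\end{quote}

\begin{claim}\label{claim:start}
$H(p)$ holds.
\end{claim}

\begin{proof}
For any tuple of $\D$-valued functions we have $|\Lambda|^2\le\E[\overline{F_j}F_j]\le\|F_j\|_{U^{p+1}}$, by Cauchy--Schwarz and by Lemma~\ref{lem:CS} with $\overline{F_j}$ in place of $f_j$. So we can apply~\eqref{eq:replace} for $j=2,\ldots,m$ in turn.
\end{proof}

From now on, $F$ denotes the first dual function of a tuple whose other entries are $t$-characters $\chi_2,\ldots,\chi_m$. Translating $\X$ in its definition shows that, for all $h\in G$ and $\x\in G^k$,
\begin{equation}\label{eq:dual}
F(h+L_1(\x))=\E_{\X:\,L_1(\X)=h}\Big[\prod_{j=2}^m\chi_j\big(L_j(\X)+L_j(\x)\big)\Big].
\end{equation}
The hypothesis on tensor powers enters through the next claim.

\begin{claim}\label{claim:dual}
If $t\ge d+1$ and $\|F\|_2$ is large, then $\lambda F\in\Low_t$ for some large $\lambda>0$.
\end{claim}

\begin{proof}
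By hypothesis, some tensor in $(\F_p^k)^{\otimes(d+1)}$ pairs to $1$ with $L_1^{d+1}$ and to $0$ with every other $L_j^{d+1}$. Let $V=\{w\in\F_p^k:L_1(w)=1\}$. Tensoring with $t-d-1$ elements of $V$ gives a tensor that pairs in the same way with the $L_j^t$. Since $V$ spans $\F_p^k$, and scalars can be replaced by repetitions, we can write this tensor as $\sum_{r=1}^Nw_{r,1}\otimes\cdots\otimes w_{r,t}$ with all $w_{r,i}\in V$. Put
$$
M_{j,r}=\big(L_j(w_{r,1}),\ldots,L_j(w_{r,t})\big)\in\F_p^t.
$$
The pairing with $L_j^t$ equals $\sum_r\pi(M_{j,r})$. Hence $N\equiv1\pmod p$, and the list $M_{j,1},\ldots,M_{j,N}$ is balanced for each $j\ge2$. For every $r$, identity~\eqref{eq:dual} with $\x=\sum_iw_{r,i}\otimes y_i$ reads
$$
F(h+\sigma(\y))=\E_{\X:\,L_1(\X)=h}\Big[\prod_{j=2}^m\chi_j\big(L_j(\X)+M_{j,r}(\y)\big)\Big].
$$
We thus have $N$ formulas for the same function. By Definition~\ref{def:char}, for all $h_1,\ldots,h_N\in G$,
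$$
\prod_{r=1}^NF(h_r+\sigma(\y))\in\Cyl_t
\qquad\text{and}\qquad
\prod_{r=2}^NF(h_r+\sigma(\y))\in\Cyl_t.
$$
For the first product, expand the $r$-th factor by the $r$-th formula. For the second, expand every factor by the first formula: as $p$ divides $N-1$, a list of $N-1$ copies of $M_{j,1}$ is balanced. Now multiply the first product by the conjugate of the second, set $h_1=0$, and average over $h_2,\ldots,h_N$. This gives $\|F\|_2^{2(N-1)}F(\sigma(\y))\in\Cyl_t$.
\end{proof}

\begin{claim}\label{claim:step}
If $d+2\le t\le p$, then $H(t)$ implies $H(t-1)$.
\end{claim}

\begin{proof}
By $H(t)$, the average $\E[\gamma f_1F]$ is large, and hence so is $\|F\|_2$. Claim~\ref{claim:dual} and~\eqref{eq:low} show that $\|F\|_{U^t}\ge\lambda\|F\|_2^2$ is large. By Lemma~\ref{lem:dilate}, there are a dilation product $F'$ of $F$ of $t$-weight $1$ and a linear phase $\gamma'$ such that $\E[\gamma'F']$ is large. The mean of
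$$
\E_x\Big[(\gamma f_1F)(x)\prod_{i=1}^{p-1}(\gamma'F')(x+z_i)\Big]
$$
over $z_1,\ldots,z_{p-1}\in G$ is $\E[\gamma f_1F]\,\E[\gamma'F']^{p-1}$, so it is large for some choice of the $z_i$. Thus $\E[\gamma''f_1F'']$ is large, where $\gamma''=\gamma\,(\gamma')^{p-1}$ is a linear phase and
$$
F''(x)=F(x)\prod_{i=1}^{p-1}F'(x+z_i)=\prod_rF(b_rx+h_r)
$$
is a dilation product of $F$ of $t$-weight $1+(p-1)=0$.

Expand the $r$-th factor of $F''(L_1(\x))$ by~\eqref{eq:dual}, with $b_r\x$ in place of $\x$. We get
$$
F''(L_1(\x))=\E\Big[\prod_{j=2}^mg_j(L_j(\x))\Big],
\qquad g_j(z)=\prod_r\chi_j\big(b_rz+L_j(\X_r)\big),
$$
where the average is over independent $\X_r$ with $L_1(\X_r)=h_r$. Hence $\Lambda(\gamma''f_1,g_2,\ldots,g_m)$ is large for some choice of the $\X_r$. By~\eqref{eq:weightzero}, every $g_j$ lies in $\Low_t$.

Now take $j=2,\ldots,m$ in turn. By~\eqref{eq:low}, the $j$-th dual function of the current tuple satisfies $\|F_j\|_{U^t}\ge|\E[g_jF_j]|=|\Lambda|$, which is large. So~\eqref{eq:replace} lets us replace $g_j$ by a $(t-1)$-character.
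\end{proof}

Claims~\ref{claim:start} and~\ref{claim:step} give $H(d+1)$. Then Claim~\ref{claim:dual} with $t=d+1$, together with~\eqref{eq:low}, shows that
$$
\|f_1\|_{U^{d+1}}=\|\gamma f_1\|_{U^{d+1}}\ge\lambda\,|\E[\gamma f_1F]|
$$
is large. That is, $\|f_1\|_{U^{d+1}}\ge(|\Lambda(f_1,\ldots,f_m)|/2)^C$ with $C=C(p,\LL,d)$. This already proves the theorem of~\cite{HL}.

To remove the factor $2$, apply this bound to the functions $f_j(x_1)\cdots f_j(x_\ell)$ on $\F_p^{n\ell}$. Both $\Lambda$ and the Gowers norm are raised to the power $\ell$. Taking $\ell$-th roots and letting $\ell\to\infty$ proves Theorem~\ref{thm:main} with $c=1/C$. \qed

\section{Summary and open problems}\label{sec:summary}

The theorem of Hatami and Lovett uses polynomials only through their multilinearity at top order, and functions with this property can be extracted directly from a large Gowers norm.

Theorem~\ref{thm:inverse} and Claim~\ref{claim:dual} hold in every characteristic, and they also give a short route to a polynomial bound in the case treated by Manners~\cite{Manners}. Suppose that $d\ge1$ and that all the $L_j^{d+1}$ are linearly independent. If $t\ge d+1$ and the $U^{t+1}$ norm controls $\Lambda$ at every index, then all functions but any one can be replaced by $t$-characters, as in Claim~\ref{claim:start}. Claim~\ref{claim:dual} then gives control by the $U^t$ norm at the remaining index. Lemma~\ref{lem:CS} starts this induction.

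Two questions remain. Our exponent $c$ depends on $p$, whereas for a fixed system with integer coefficients the exponent in~\cite{Manners} does not. Is the same uniformity possible in Theorem~\ref{thm:main}? Manners also conjectured that the inequality can be proved by Cauchy--Schwarz steps alone. Our proof selects Fourier coefficients and uses Lemma~\ref{lem:DRC}, so it leaves that part of his conjecture open.

\end{document}
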